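\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{\mathbb H}
\newcommand{\Kz}{\mathcal K}
\newcommand{\Er}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\title[Averages beyond the Ehrenfest time]{Eigenfunction averages beyond the Ehrenfest time:\\ An application of quantum cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
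Let $H$ be a hypersurface in a closed Riemannian manifold and $w\in C_c^\infty(H)$. Under dynamical hypotheses on the geodesics normal to $H$, normalized Laplace eigenfunctions satisfy
$$
\int_H w\,\phi_\lambda\, d\sigma_H=O\Big(\frac1{\sqrt{\log\lambda}}\Big).
$$
We ask whether this is the true order when the normal geodesics are chaotic, and show that both answers occur on explicit real analytic manifolds. On a $4$-manifold, the bound is attained by a sequence of exact eigenfunctions, although in almost every unit frequency interval all eigenfunctions beat every power of the logarithm. On a $7$-manifold, every sequence of eigenfunctions satisfies the bound with $o$ in place of $O$, and yet no power saving holds. This improvement rests on Schmidt's subspace theorem. It extends to short spectral windows, and in that form it fails on a second, locally isometric, manifold.
\end{abstract}

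\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold and $\{\phi_j\}$ an orthonormal basis of $L^2(M)$ with $-\Delta_g\phi_j=\lambda_j^2\phi_j$. Given an embedded hypersurface $H\subset M$ and $w\in C_c^\infty(H)$, set
\begin{equation}\label{e:K}
\Kz(\lambda,\eta):=\sum_{|\lambda_j-\lambda|\le \eta}\Big|\int_H w\,\phi_j\,d\sigma_H\Big|^2 .
\end{equation}
This is the squared norm of the functional $u\mapsto\int_Hwu\,d\sigma_H$ on a spectral window. It therefore controls the average of every normalized eigenfunction $\phi_\lambda$ of frequency $\lambda$.

The universal bound $\Kz(\lambda,1)=O(1)$ is due to Zelditch~\cite{Zel92}, following work of Good and Hejhal on hyperbolic surfaces. Logarithmic gains go back to B\'erard's theorem on the pointwise Weyl law~\cite{Ber77}. For averages, they were obtained in non-positive curvature in~\cite{SXZ17,Wym20}. Canzani and Galkowski~\cite{CG21,CG23} then replaced the curvature assumptions by conditions on the looping of the geodesics normal to $H$. Under those conditions their geodesic beam estimates give
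\begin{equation}\label{e:log}
\Kz\Big(\lambda,\frac1{\log\lambda}\Big)=O\Big(\frac1{\log\lambda}\Big),\qquad\text{and so}\qquad \int_Hw\,\phi_\lambda\,d\sigma_H=O\Big(\frac1{\sqrt{\log\lambda}}\Big).
\end{equation}

By the pigeonhole principle, the first bound in~\eqref{e:log} cannot be improved. Recent sharp $L^p$ estimates such as~\cite{Zha26} also concern windows of length $1/\log\lambda$. The harder question is what happens in shorter windows, and for single eigenfunctions. It involves the wave group at arbitrarily large multiples of the Ehrenfest time, where the geodesic flow no longer describes the propagation of waves.

Logarithmic behavior of exact eigenfunctions is known near separatrices of completely integrable flows; see~\cite{CP94,GT20}. There a wave leaves a hyperbolic orbit and comes back along a homoclinic Lagrangian. For chaotic flows, the known improvements on logarithmic bounds use Hecke operators~\cite{IS95} or random perturbations~\cite{IV24}. We are not aware of a chaotic example in which Laplace eigenfunctions were shown to attain~\eqref{e:log}, or of one in which the true decay was shown to lie strictly between a logarithm and a power. This article gives an example of each kind.

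\begin{definition}\label{d:chaotic}
A two-sided hypersurface $H$ has \emph{chaotic normals} if one side of $SN^*H$ lies in a compact, flow invariant submanifold $\mathcal C\subset S^*M$ with the following property. There is a smooth map from $\mathcal C$ to the mapping torus of a hyperbolic toral automorphism which sends geodesics to orbits of the Anosov suspension flow, traversed with speed bounded above and below, and which sends almost every geodesic normal to $H$ to a dense orbit.
\end{definition}

\begin{theorem}\label{t:four}
There are a closed, locally homogeneous $4$-manifold $M$ and a real analytic hypersurface $H\subset M$ with chaotic normals so that the following holds for every non-zero $w\in C_c^\infty(H)$.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item The bounds~\eqref{e:log} hold.
\item There are $c>0$ and normalized eigenfunctions $\phi_\lambda$, with $\lambda\to\infty$ along a sequence, such that
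$$
\Big|\int_Hw\,\phi_\lambda\,d\sigma_H\Big|\ge \frac{c}{\sqrt{\log\lambda}}.
$$
\item There is a set $\mathcal B\subset\mathbb N$ of density zero such that every normalized eigenfunction with $\lfloor\lambda\rfloor\notin\mathcal B$ satisfies
$$
\Big|\int_Hw\,\phi_\lambda\,d\sigma_H\Big|\le \exp\Big(-\tfrac1{13}\sqrt{\log\lambda}\Big).
$$
\end{enumerate}
\end{theorem}

In the next theorem the logarithm is beaten by all eigenfunctions, with no exceptional frequencies.

\begin{theorem}\label{t:seven}
There are closed, locally homogeneous $7$-manifolds $M$ and $M'$ with isometric universal covers, and real analytic hypersurfaces $H\subset M$, $H'\subset M'$ with chaotic normals and isometric neighborhoods, so that the following holds for every non-zero weight $w$.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item On $M$ there is $C>0$ such that for every $0<\delta\le1$,
$$
\limsup_{\lambda\to\infty}\;(\log\lambda)\,\Kz\Big(\lambda,\frac{\delta}{\log\lambda}\Big)\le C\delta .
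$$
In particular, all normalized eigenfunctions satisfy
$$
\int_Hw\,\phi_\lambda\,d\sigma_H=o\Big(\frac1{\sqrt{\log\lambda}}\Big).
$$
\item On $M$ there is a sequence of normalized eigenfunctions with $\big|\int_Hw\,\phi_\lambda\,d\sigma_H\big|\ge\lambda^{-o(1)}$.
\item On $M'$ the bounds~\eqref{e:log} hold, but
$$
\limsup_{\lambda\to\infty}\;(\log\lambda)\,\Kz(\lambda,\lambda^{-1/3})>0 .
$$
\end{enumerate}
\end{theorem}

Parts A and C show that the local geometry of $(M,H)$ does not determine whether the logarithmic estimate persists in shorter windows.

\begin{remark}
These results do not settle the question in negative curvature or for Anosov geodesic flows, and they say nothing about sup-norms. Our geodesic flows have non-constant conserved quantities. The hypersurfaces are small open pieces, chosen so that these quantities are constant on the normals. This choice removes any gain coming from the integrable part of the flow and leaves only the hyperbolic part.
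\end{remark}

\begin{remark}
Replacing $(M,H)$ by $(M\times\mathbb T^k,H\times\mathbb T^k)$, with weights constant along the flat torus $\mathbb T^k$, gives the same conclusions in every higher dimension.
\end{remark}

\subsection{Estimates beyond the Ehrenfest time}\label{s:main}

Let $d\in\{1,2\}$. All of our manifolds are quotients of $\R^{3d+1}$ with the metric
\begin{equation}\label{e:metric}
g=\sum_{i=1}^d\big(dt_i^2+e^{2t_i}dx_i^2+e^{-2t_i}dy_i^2\big)+\Big(dz-\sum_{i=1}^dx_i\,dy_i\Big)^2 .
\end{equation}
For $a\in\{3,4\}$ put
\begin{equation}\label{e:u}
A_a:=\begin{pmatrix}0&-1\\1&a\end{pmatrix},\qquad \alpha_a:=\frac{a+\sqrt{a^2-4}}2,\qquad u_j(a):=\frac{\alpha_a^j-\alpha_a^{-j}}{\alpha_a-\alpha_a^{-1}}\in\Z .
\end{equation}
In Section~\ref{s:geometry} we attach to each $\ba\in\{3,4\}^d$ a compact quotient $M_\ba$ and a hypersurface $H\subset M_\ba$. Theorem~\ref{t:four} concerns $M_3$. In Theorem~\ref{t:seven}, $M=M_{(3,4)}$ and $M'=M_{(3,3)}$. Define
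\begin{equation}\label{e:E}
c_d:=\sqrt{1+3d},\qquad \Er_a(N,J):=\frac1J+\max_{0<j<J}\Big(\frac{\gcd(u_j(a),N)}{N}\Big)^{1/2}.
\end{equation}
Write $\langle r\rangle=(1+r^2)^{1/2}$, and let $\mathcal N(\lambda)$ be the set of even integers $N$ with $|\lambda-2\pi c_dN|\le\lambda/2$.

\begin{theorem}\label{t:upper}
Let $w\in C_c^\infty(H)$. There is $C>0$ so that for all large $\lambda$ and all integers $J\ge2$,
$$
\Kz(\lambda,1/J)\le C\sum_{N\in\mathcal N(\lambda)}\langle\lambda-2\pi c_dN\rangle^{-4}\min_{1\le i\le d}\Er_{a_i}(N,J).
$$
\end{theorem}

Here $J$ plays the role of the propagation time, and there is no upper restriction on it. The converse estimate is as follows.

\begin{theorem}\label{t:lower}
Let $0\neq w\in C_c^\infty(H)$. There is $c>0$ with the following property. Suppose $N$ is a large even integer, $m\ge 1$, and $A_{a_i}^m\equiv I \pmod{2N}$ for all $i$. Then there is a normalized eigenfunction with $\lambda=2\pi c_dN+O(N^{1/4})$ and
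$$
\Big|\int_Hw\,\phi_\lambda\,d\sigma_H\Big|\ge c\,m^{-d/2}.
$$
If $\ba=(3,3)$, then also $\Kz(\lambda',(\lambda')^{-1/3})\ge c/m$ for some $\lambda'=2\pi c_2N+O(N^{1/4})$.
\end{theorem}

\subsection{Quantum cat maps}

Theorems~\ref{t:upper} and~\ref{t:lower} hold because the Laplacian of $M_\ba$ contains, exactly, the quantum cat maps of Hannay and Berry~\cite{HB80}. Several ideas are taken from the literature on those maps.

Their realization on Heisenberg nilmanifolds is well known; see~\cite{Zel97,Fau07}. The geodesic flow for $d=1$ reduces to magnetic flows of the type studied by Butler and Paternain~\cite{BP08}. Short quantum periods were exploited in~\cite{BD00,FND03}. Kim and Koirala~\cite{KK23} used them, together with a dispersive estimate like Lemma~\ref{l:arc}, to obtain logarithmic upper and lower bounds for the sup-norms of cat map eigenvectors. Kurlberg and Rudnick~\cite{KR01} showed that the period is long for almost all $N$. Corvaja, Rudnick and Zannier~\cite{CRZ04} applied the subspace theorem to the periods of matrices in higher dimension. Our contribution is to turn this arithmetic into two-sided estimates for Laplace eigenfunctions on a fixed Riemannian manifold.

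\subsection{Outline of the paper}
Section~\ref{s:geometry} constructs $M_\ba$ and $H$ and describes the normal geodesics. Section~\ref{s:separation} separates variables. Theorems~\ref{t:upper} and~\ref{t:lower} are proved in Section~\ref{s:bounds}. Sections~\ref{s:one} and~\ref{s:two} contain the arithmetic needed to deduce Theorems~\ref{t:four} and~\ref{t:seven}. Section~\ref{s:radial} proves the facts we use about a one dimensional Schr\"odinger operator.

\subsection{Index of notation}
Throughout, $N$ is an even integer and $\nu=2\pi N$. Constants may depend on $\ba$ and $w$, but not on $\lambda$, $N$, $J$ or $m$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
$\Kz$ & \eqref{e:K} & $\Lambda$, $k_\sigma$ & \eqref{e:lattice} & $W(k)$ & \eqref{e:W}\\
$A_a,\alpha_a,u_j$ & \eqref{e:u} & $P,Q,\Omega,p$ & \eqref{e:momenta} & $K$ & \eqref{e:casimir}\\
$c_d$, $\Er_a$ & \eqref{e:E} & $S$, $H$ & \eqref{e:H} & $\mu_j(\kappa)$ & \eqref{e:radial}
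\end{tabular}
\end{center}

\section{The manifolds and their normal geodesics}\label{s:geometry}

\subsection{Construction of $M_\ba$}
Let $\He=\R^3$ be the Heisenberg group, with product
$$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').$$
For $k=(x,y)$ write $[k]=(x,y,xy/2)$, and let $\omega(k,k')=xy'-yx'$. Then
\begin{equation}\label{e:product}
[k][k']=[k+k']\,\big(0,0,\tfrac12\omega(k,k')\big).
\end{equation}

Fix $a$ and write $\alpha=\alpha_a=e^{\ell}$. Let $\sigma'$ denote the Galois conjugate of $\sigma$, and set
\begin{equation}\label{e:lattice}
\Lambda:=\{k_\sigma:\sigma\in\Z[\alpha]\},\qquad k_\sigma:=(\alpha-\alpha^{-1})^{-1/2}(\sigma',\sigma).
\end{equation}
The map $A=\operatorname{diag}(\alpha^{-1},\alpha)$ sends $k_\sigma$ to $k_{\alpha\sigma}$, and its matrix in the basis $k_1,k_\alpha$ is $A_a$. Moreover,
\begin{equation}\label{e:omega}
\omega(k_1,A^jk_1)=u_j(a).
\end{equation}
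Since $u_1=1$, the lattice $\Lambda$ is unimodular. By~\eqref{e:product},
$$\Gamma_0:=\{[k](0,0,r/2):k\in\Lambda,\ r\in\Z\}$$
is a cocompact lattice in $\He$. It is preserved by the automorphism $\Theta(x,y,z)=(\alpha^{-1}x,\alpha y,z)$.

Define $M_a$ to be the quotient of $\He\times\R$ by the left translations in $\Gamma_0$ and by $(h,t)\mapsto(\Theta h,t+\ell)$. These maps are isometries of~\eqref{e:metric}. They belong to the group $\He\rtimes\R$, which acts simply transitively by isometries, so $M_a$ is locally homogeneous. With $X=\partial_x$ and $Y=\partial_y+x\partial_z$, the Laplacian is
\begin{equation}\label{e:laplace}
\Delta=\partial_t^2+e^{-2t}X^2+e^{2t}Y^2+\partial_z^2 .
\end{equation}

For $d=2$, let the deck group of $M_{a_i}$ act on the variables $(x_i,y_i,z,t_i)$, and let $M_\ba$ be the quotient of $\R^7$ by these two commuting actions. It is again closed and locally homogeneous. In both cases $z$ has period $\frac12$.

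\subsection{Construction of $H$}
First let $d=1$, and let $(\xi,\eta,\zeta,\tau)$ be dual to $(x,y,z,t)$. Put
\begin{equation}\label{e:momenta}
P=e^{-t}\xi,\quad Q=e^t(\eta+x\zeta),\quad \Omega=\tau\zeta-PQ,\quad p=\tau^2+P^2+Q^2 .
\end{equation}
The symbol of $-\Delta$ is $p+\zeta^2$. We have $\{\tau,P\}=-P$, $\{\tau,Q\}=Q$ and $\{P,Q\}=\zeta$. It follows that $\Omega$ Poisson commutes with $\tau,P,Q$, and hence with $p$. The functions $\zeta$, $\eta$ and $\xi+y\zeta$ generate the left translations by $\He$, so they also commute with $\tau,P,Q$. Thus the left hand sides of
\begin{equation}\label{e:level}
\zeta=1,\qquad \xi+\eta+y\zeta=0,\qquad \Omega=\tfrac12,\qquad p=3
\end{equation}
are in involution.

Over the origin, the first three equations give $Q=-P$ and $\tau=\frac12-P^2$. The fourth becomes $(P^2+\frac12)^2=3$, which has a simple positive root. By the implicit function theorem, \eqref{e:level} defines an analytic section of the cotangent bundle near the origin, independent of $z$. It is Lagrangian by involutivity, so it is the differential of an analytic function $z+S_0(x,y,t)$. The second equation in~\eqref{e:level} says that this function is locally invariant under the left translations by $[rk_1]$, $r\in\R$.

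Fix a ball $B\subset\R^3$ about the origin on which $S_0$ is defined. Take it so small that, for $a=3,4$, we have $|t|<\ell/2$ on $B$ and $B\times(\R/\frac12\Z)$ embeds in $M_a$. For $d\in\{1,2\}$ define, on $B^d\times(\R/\frac12\Z)\subset M_\ba$,
\begin{equation}\label{e:H}
S:=z+\sum_{i=1}^dS_0(x_i,y_i,t_i)\ \bmod\tfrac12,\qquad H:=\{S=0\}.
\end{equation}
Then $|dS|_g=c_d$. This neighborhood of $H$ is the same for all $\ba\in\{3,4\}^d$.

\begin{lemma}\label{l:chaotic}
The hypersurface $H$ has chaotic normals.
\end{lemma}

\begin{proof}
By homogeneity we may work with covectors of length $c_d$. Let $\mathcal C\subset T^*M_\ba$ be defined by $\zeta=1$ and $\Omega_i=\frac12$, $p_i=3$ for all $i$. It is invariant and contains $dS|_H$. It is a compact submanifold, because $3$ is a regular value of the proper function $(\frac12+PQ)^2+P^2+Q^2$.

Fix $i$ and drop it from the notation. On $\mathcal C$ define
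$$
x_c=x-e^{-t}Q=-\eta,\qquad y_c=y+e^tP=\xi+y,\qquad t_c=t-\tfrac12\log(1+Q^2).
$$
The deck group acts on $(x_c,y_c,t_c)$ by translations in $\Lambda$ and by $(k,t_c)\mapsto(Ak,t_c+\ell)$. We therefore obtain a map from $\mathcal C$ to the mapping torus of $A$.

Along the geodesic flow, $x_c$ and $y_c$ are constant, $\dot t=\tau$, and $\dot Q=\tau Q+P$. Using $PQ=\tau-\frac12$ and $Q^2\le3$, we find
$$
\dot t_c=\tau-\frac{\tau Q^2+PQ}{1+Q^2}=\frac1{2(1+Q^2)}\in\Big[\frac18,\frac12\Big].
$$
So geodesics are sent to orbits of the suspension flow, with speed bounded above and below.

On $dS|_H$ we have $x_c=y_c$. The function $x_c$ has no critical points there, since the translations by $[rk_1]$ preserve $H$ locally and move $x_c$ at a non-zero rate. The points of $\R^2/\Lambda$ with dense forward orbit under $A^{-1}$ form a set of full measure which is invariant under translations in $y$. By Fubini's theorem, this set contains almost every point of the line $x=y$.
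\end{proof}

\section{Separation of variables}\label{s:separation}

In this section $d=1$, $N>0$ is even, and $\nu=2\pi N$. Let $\mathcal H_N$ be the space of $F\in L^2(\Gamma_0\backslash\He)$ with $\partial_zF=i\nu F$. For $k\in\Lambda$, define
\begin{equation}\label{e:W}
W(k)F(h):=F([k/N]\,h).
\end{equation}
By~\eqref{e:product}, $W(k)$ is a unitary operator on $\mathcal H_N$ and
\begin{equation}\label{e:weyl}
W(k)W(k')=e^{-\pi i\omega(k,k')/N}W(k+k'),\qquad W(Nk)=I .
\end{equation}
In particular, $W(k)$ depends only on $k$ modulo $2N\Lambda$. Let $\delta_tv(s)=e^{t/2}v(e^ts)$ be the dilation group on $L^2(\R)$.

\begin{lemma}\label{l:cat}
There is a unitary identification $\mathcal H_N=E\otimes L^2(\R_s)$, with $\dim E=N$, under which the following holds.
\begin{enumerate}
\item $X=\partial_s$ and $Y=i\nu s$.
\item The $W(k)$ act on $E$. The space $E$ has an orthonormal basis $\be_q$, $q\in\Z/N\Z$, with $W(k_1)\be_q=e^{2\pi iq/N}\be_q$.
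\item The map $F\mapsto F\circ\Theta^{-1}$ equals $U\otimes\delta_\ell$, where $U$ is unitary and $UW(k)U^{-1}=W(Ak)$.
\item If $A_a^m\equiv I\pmod{2N}$, then $U^m$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the Stone--von Neumann theorem to the action of $\He$ by right translations. This gives the tensor decomposition and (1), and shows that operators commuting with right translations act on $E$ alone. The $W(k)$ are such operators.

For $h=(x,y,z)$ we have $W(k)F(h)=e^{2\pi i\omega(k,(x,y))}F(h[k/N])$. An operator commuting with all $W(k)$ and all right translations therefore commutes with multiplication by every character of $\R^2/\Lambda$. Since $\mathcal H_N$ consists of the sections of a line bundle over this torus, the operator is multiplication by a function, and translation invariance makes the function constant. So the $W(k)$ act irreducibly on $E$.

By~\eqref{e:weyl}, $W(k_1)^N=W(k_\alpha)^N=I$, and $W(k_\alpha)$ multiplies the eigenvalues of $W(k_1)$ by a primitive $N$-th root of unity. The orbit under $W(k_\alpha)$ of one eigenvector of $W(k_1)$ spans an invariant subspace, which must be $E$. This proves (2).

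The operator $\mathcal AF=F\circ\Theta^{-1}$ satisfies $X\mathcal A=e^\ell\mathcal AX$ and $Y\mathcal A=e^{-\ell}\mathcal AY$. It conjugates right translations in the same way as $I\otimes\delta_\ell$, and so $\mathcal A=U\otimes\delta_\ell$. The identity $\mathcal AW(k)\mathcal A^{-1}=W(Ak)$ follows from~\eqref{e:W}. In (4), $U^m$ commutes with every $W(k)$, so it is a scalar by irreducibility.
\end{proof}

The operator $U$ is the quantum cat map. The next estimate is valid for all times.

\begin{lemma}\label{l:arc}
Let $J\ge2$ be an integer and $\mathcal I$ an arc of the unit circle of length at most $1/J$. Then $\|\one_{\mathcal I}(U)\be_q\|^2\le4\Er_a(N,J)$ for all $q$.
\end{lemma}

\begin{proof}
The unit vector $U^j\be_q$ is an eigenvector of $W(A^jk_1)$. By~\eqref{e:omega} and~\eqref{e:weyl}, this operator permutes the lines $\mathbb C\be_{q'}$, shifting the index by $\pm u_j$. Hence $|\langle U^j\be_q,\be_{q'}\rangle|$ is constant as $q'$ runs over a coset of $u_j\Z/N\Z$. Each coset has $N/\gcd(u_j,N)$ elements, so
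$$
|\langle U^j\be_q,\be_q\rangle|^2\le\gcd(u_j,N)/N .
$$
For $\theta,\theta'\in\mathcal I$ we have $|J^{-1}\sum_{j=0}^{J-1}(\theta'/\theta)^j|\ge\frac12$. Fixing $\theta\in\mathcal I$, we obtain
$$
\|\one_{\mathcal I}(U)\be_q\|^2\le4\Big\|\frac1J\sum_{j=0}^{J-1}\theta^{-j}U^j\be_q\Big\|^2\le4\Er_a(N,J).\qedhere
$$
\end{proof}

Let $L^2_N(M_a)$ be the space of $f\in L^2(M_a)$ with $\partial_zf=i\nu f$. We view $f$ as a function $t\mapsto f(t)\in\mathcal H_N$ satisfying $f(t+\ell)=(U\otimes\delta_\ell)f(t)$. Let $E_\kappa=\ker(U-e^{i\kappa\ell})$ and $\Sigma_N=\{\kappa\in\R:E_\kappa\neq0\}$. Expanding $(I\otimes\delta_{-t})f(t)$ in a Fourier series shows that $L^2_N(M_a)$ is the orthogonal sum, over $\kappa\in\Sigma_N$, of the closed spans of the functions
\begin{equation}\label{e:modes}
f(t)=e^{i\kappa t}\,\be\otimes\delta_tv,\qquad \be\in E_\kappa,\quad v\in L^2(\R).
\end{equation}
Let $K$ be the self-adjoint operator which multiplies~\eqref{e:modes} by $\kappa$.

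\begin{lemma}\label{l:separation}
On smooth functions in $L^2_N(M_a)$,
\begin{equation}\label{e:casimir}
K=-i\partial_t+\frac1{2\nu}(XY+YX).
\end{equation}
On the functions~\eqref{e:modes}, $-\Delta$ acts on $v$ by an operator unitarily equivalent to
\begin{equation}\label{e:radial}
L_\kappa=-\partial_r^2+\nu^2\cosh^2r+\big(\kappa^2+\tfrac14\big)\sech^2r\qquad\text{on }L^2(\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=-i\partial_s$. Then $\delta_t=e^{itG}$ with $G=\frac12(sD+Ds)=-\frac1{2\nu}(XY+YX)$, which gives~\eqref{e:casimir}. By~\eqref{e:laplace}, $-\Delta$ acts on $v$ as $(\kappa+G)^2+D^2+\nu^2(1+s^2)$. Since $G^2=Ds^2D-\frac14$, this equals
$$
\Big(D+\frac{\kappa s}{1+s^2}\Big)(1+s^2)\Big(D+\frac{\kappa s}{1+s^2}\Big)+\frac{\kappa^2}{1+s^2}+\nu^2(1+s^2)-\frac14 .
$$
The unitary substitution $v(\sinh r)=(\cosh r)^{-i\kappa-1/2}\,\tilde v(r)$ transforms it into~\eqref{e:radial}.
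\end{proof}

The spectrum of $L_\kappa$ is discrete and simple. We write its eigenvalues as $\mu_0(\kappa)^2<\mu_1(\kappa)^2<\cdots$, with $\mu_j>0$. The following is proved in Section~\ref{s:radial}.

\begin{proposition}\label{p:radial}
For $\kappa\ge0$ we have $0\le\partial_\kappa\mu_j\le1$. There are $c,\beta>0$ so that, if $\nu$ is large, $|\kappa-\frac\nu2|\le\frac\nu4$, and $\mu_j(\kappa)\in[\frac32\nu,3\nu]$, then
\begin{enumerate}
\item $\partial_\kappa\mu_j\ge c$;
\item $\mu_{j+1}-\mu_j\ge c$, provided that $\mu_{j+1}\le3\nu$;
\item $\partial_\kappa(\mu_j^2)=\beta\nu+O\big(1+|\kappa-\frac\nu2|+|\mu_j-2\nu|\big)$.
\end{enumerate}
\end{proposition}

Finally, for $d=2$ the map $e^{i\nu z}f_1\otimes e^{i\nu z}f_2\mapsto e^{i\nu z}f_1f_2$ identifies, up to a constant factor in the norm,
\begin{equation}\label{e:tensor}
L^2_N(M_\ba)=L^2_N(M_{a_1})\otimes L^2_N(M_{a_2}),\qquad -\Delta=-\Delta_1-\Delta_2-\nu^2 .
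\end{equation}
Here and below, a subscript $i$ denotes an operator acting on the $i$-th factor.

\section{Lagrangian states: Proof of Theorems \ref{t:upper} and \ref{t:lower}}\label{s:bounds}

Let $W$ be the unitary operator on $L^2_N(M_a)$ which applies $W(k_1)$ to $f(t)$ for $|t|<\ell/2$.

\begin{lemma}\label{l:wkb}
Let $N$ be large, and let $b$ be a smooth function, independent of $z$, supported in a fixed compact subset of $B^d$. Each of the operators
$$
K_i-\tfrac\nu2,\qquad \nu^{-1}(\Delta_i+4\nu^2),\qquad N(W_i-I)
$$
maps $be^{i\nu S}$ to $\tilde be^{i\nu S}$, where $\tilde b$ is of the same type and $\|\tilde b\|_{C^k}\le C_k\|b\|_{C^{k+2}}$ for every $k$.
\end{lemma}

\begin{proof}
By~\eqref{e:casimir} and~\eqref{e:laplace}, the terms of order $\nu$ produced by the first two operators are $\nu(\Omega_i-\frac12)b$ and $\nu(3-p_i)b$, evaluated on $dS$. Both vanish by~\eqref{e:level}. The operator $W_i$ is left translation by $[k_1/N]$. This preserves $S$ and moves the argument of $b$ by $O(1/N)$.
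\end{proof}

For smooth $f\in L^2_N(M_a)$, set
$$
\|f\|_*^2:=\|\nu^{-1}(\Delta+4\nu^2)f\|^2+\sum_{k,l\in\{0,1\}}\big\|\big(N(W-I)\big)^k\big(K-\tfrac\nu2\big)^lf\big\|^2 .
$$

\begin{lemma}\label{l:window}
Let $N$ be large, $J\ge2$ an integer, and $I\subset\R$ an interval of length at most $\nu/J$. Then
$$
\|\one_I(-\Delta)f\|^2\le C\,\Er_a(N,J)\|f\|_*^2 .
$$
\end{lemma}

\begin{proof}
Write $\Er=\Er_a(N,J)$. We first claim that if $\mathcal I\subset\R$ is an interval of length $O(1/J)$, then
\begin{equation}\label{e:kappaWindow}
\|\one_{\mathcal I}(K)f\|^2\le C\Er\big(\|f\|^2+\|N(W-I)f\|^2\big).
\end{equation}
After subdividing, we may assume that $\mathcal I'=\{e^{i\kappa\ell}:\kappa\in\mathcal I\}$ has length at most $1/J$. By~\eqref{e:modes}, the left side of~\eqref{e:kappaWindow} is at most
$$\int_{-\ell/2}^{\ell/2}\|(\one_{\mathcal I'}(U)\otimes I)f(t)\|^2\,dt .$$
Write $f(t)=\sum_{-N/2<q\le N/2}\be_q\otimes f_q(t)$. Lemma~\ref{l:arc} and the Cauchy--Schwarz inequality bound the integrand by
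$$
4\Er\Big(\sum_q\|f_q(t)\|\Big)^2\le C\Er\sum_q(1+q^2)\|f_q(t)\|^2 .
$$
Since $N|e^{2\pi iq/N}-1|\ge4|q|$, the claim follows.

Now decompose $f$ into joint eigenfunctions of $K$ and $\sqrt{-\Delta}$, with eigenvalues $(\kappa,\mu)$. The part on which $|\kappa-\frac\nu2|>\frac\nu4$ or $|\mu-2\nu|>\frac\nu4$ has squared norm at most $C\nu^{-2}\|f\|_*^2$. This is acceptable, since $\Er\ge N^{-1/2}$.

On the remaining part, the condition $\mu^2\in I$ confines $\mu$ to an interval $I'\subset[\frac74\nu,\frac94\nu]$ of length at most $1/J$. For $n\in\Z$, let
$$
\mathcal T_n=\big\{\kappa\in[n,n+1)\cap[\tfrac\nu4,\tfrac{3\nu}4]:\ \mu_j(\kappa)\in I'\text{ for some }j\big\}.
$$
Each $\mu_j$ is $1$-Lipschitz in $\kappa$, so by Proposition~\ref{p:radial}(2) only $O(1)$ indices $j$ contribute to $\mathcal T_n$. By Proposition~\ref{p:radial}(1), each of them contributes an interval of length $O(1/J)$. Applying~\eqref{e:kappaWindow} to $f$ and to $(K-\frac\nu2)f$ gives
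$$
\|\one_{\mathcal T_n}(K)f\|^2\le C\big\langle n-\tfrac\nu2\big\rangle^{-2}\Er\|f\|_*^2 .
$$
Summing over $n$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}
We may assume that $w$ is real. Near $H$, the function $\rho=S/c_d$ satisfies $|d\rho|_g=1$. Let $\tilde w$ solve the transport equation
$$2\nabla\rho\cdot\nabla\tilde w+\tilde w\,\Delta\rho=0,\qquad \tilde w|_H=w,$$
and let $\chi\in C_c^\infty(\R)$ be real, have small support, and equal $1$ near $0$. Put
$$
\Phi=\lambda^{-1}\one_{\rho>0}\,\chi(\rho)\,\tilde w\sin\lambda\rho,\qquad b=\one_{\rho>0}\,\chi'(\rho)\,\tilde w .
$$
The function $b$ is smooth, compactly supported near $\supp w$, and independent of $\lambda$. A direct computation gives
$$
(\Delta+\lambda^2)\Phi=w\,d\sigma_H+2b\cos\lambda\rho+O_{L^2}(\lambda^{-1}).
$$

Let $\Pi$ be the spectral projector of $\sqrt{-\Delta}$ onto $[\lambda-1/J,\lambda+1/J]$, and let $\phi=\Pi\phi$ have norm one. Then $\|(\Delta+\lambda^2)\phi\|\le C\lambda/J$, while $\|\Phi\|\le C/\lambda$. Pair the last identity with $\phi$ and take the supremum over $\phi$. Since $\Pi$ commutes with complex conjugation, we get
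\begin{equation}\label{e:green}
\Kz(\lambda,1/J)\le C\|\Pi(be^{i\lambda\rho})\|^2+CJ^{-2}+C\lambda^{-2}.
\end{equation}

Use $(x,y,t,S)$ as coordinates and expand in a Fourier series in $S$:
$$
be^{i\lambda\rho}=\sum_{N\text{ even}}b_N(x,y,t)\,e^{i\nu S},\qquad\|b_N\|_{C^k}\le C_k\langle\lambda-c_d\nu\rangle^{-2}.
$$
The terms lie in the mutually orthogonal spaces $L^2_N(M_\ba)$, which $\Pi$ preserves. Those with $N\notin\mathcal N(\lambda)$ contribute $O(\lambda^{-3})$ to~\eqref{e:green}.

Let $N\in\mathcal N(\lambda)$. Then $\Pi=\one_I(-\Delta)$ for an interval $I$ of length $O(\nu/J)$. If $d=1$, Lemmas~\ref{l:wkb} and~\ref{l:window} yield
\begin{equation}\label{e:oneN}
\|\Pi(b_Ne^{i\nu S})\|^2\le C\langle\lambda-c_d\nu\rangle^{-4}\min_i\Er_{a_i}(N,J).
\end{equation}
If $d=2$, write $b_Ne^{i\nu S}=\sum_k\psi_k\otimes f_k$, where $\{\psi_k\}$ is an orthonormal eigenbasis for $\Delta_1$. By~\eqref{e:tensor}, $\Pi$ acts on $f_k$ as $\one_{I_k}(-\Delta_2)$, with $I_k$ a translate of $I$. By Lemma~\ref{l:wkb}, $\sum_k\|f_k\|_*^2\le C\langle\lambda-c_d\nu\rangle^{-4}$. Lemma~\ref{l:window} then gives the bound with $\Er_{a_2}$, and exchanging the factors gives~\eqref{e:oneN}.

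It remains to absorb the error terms. Some $N\in\mathcal N(\lambda)$ has $|\lambda-c_d\nu|=O(1)$, and for this $N$ we have $\Er_a(N,J)\ge J^{-1}+N^{-1/2}\ge c(J^{-2}+\lambda^{-2})$.\qed

\subsection{Proof of Theorem \ref{t:lower}}
Identify $H$ with $B^d$, so that $w$ is a function of $(x,y,t)$, and put $f=\bar we^{i\nu S}\in L^2_N(M_\ba)$. Then
$$\int_Hwf\,d\sigma_H=\int_H|w|^2\,d\sigma_H=:2c_0>0 .$$
Using Lemma~\ref{l:separation} and~\eqref{e:tensor}, write $f=\sum_\iota f_\iota$, where $\iota=(\kappa_i,j_i)_{i=1}^d$ with $\kappa_i\in\Sigma_N$, and
$$K_if_\iota=\kappa_if_\iota,\qquad -\Delta_if_\iota=\mu_{j_i}(\kappa_i)^2f_\iota .$$
Each non-zero $f_\iota$ is a Laplace eigenfunction on $M_\ba$. Define
$$
\Upsilon_\iota=\prod_{i=1}^d\big\langle\kappa_i-\tfrac\nu2\big\rangle^2\big\langle\mu_{j_i}(\kappa_i)-2\nu\big\rangle^2 .
$$
Repeated use of Lemma~\ref{l:wkb} gives
\begin{equation}\label{e:moments}
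\sum_\iota\Upsilon_\iota^k\|f_\iota\|^2\le C_k\qquad\text{for every }k .
\end{equation}

Let $\mathcal R$ be the set of $\iota$ with $|\kappa_i-\frac\nu2|\le\nu^{1/4}$ and $|\mu_{j_i}(\kappa_i)-2\nu|\le\nu^{1/4}$ for all $i$. For $\iota\in\mathcal R$, the frequency of $f_\iota$ is $c_d\nu+O(\nu^{1/4})$. By~\eqref{e:moments}, $\sum_{\iota\notin\mathcal R}f_\iota$ is $O(\nu^{-\infty})$ in the Sobolev space $H^2(M_\ba)$. The trace theorem then shows that, for large $N$,
\begin{equation}\label{e:mass}
\Big|\sum_{\iota\in\mathcal R}\int_Hwf_\iota\,d\sigma_H\Big|\ge c_0 .
\end{equation}

By Lemma~\ref{l:cat}(4), each $\kappa_i$ lies in a fixed coset of $\frac{2\pi}{m\ell_i}\Z$. Together with Proposition~\ref{p:radial}(2), this gives $\sum_{\iota\in\mathcal R}\Upsilon_\iota^{-1}\le Cm^d$. Hence, by~\eqref{e:moments} and the Cauchy--Schwarz inequality,
$$\sum_{\iota\in\mathcal R}\|f_\iota\|\le Cm^{d/2}.$$
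Comparing with~\eqref{e:mass}, we find $\iota\in\mathcal R$ with $f_\iota\neq0$ and $|\int_Hwf_\iota\,d\sigma_H|\ge cm^{-d/2}\|f_\iota\|$. This proves the first assertion.

Now let $\ba=(3,3)$. Then $\ell_1=\ell_2$, so $\kappa:=\kappa_1+\kappa_2$ also lies in a fixed coset of $\frac{2\pi}{m\ell_1}\Z$. For $\gamma=(j_1,j_2,\kappa)$, let $f^\gamma$ be the sum of the $f_\iota$, $\iota\in\mathcal R$, with these values of $j_1$, $j_2$ and $\kappa_1+\kappa_2$. Put $\mu_j^0=\mu_j(\nu/2)$. By Proposition~\ref{p:radial}(3) and~\eqref{e:tensor}, every eigenvalue of $-\Delta$ occurring in $f^\gamma$ equals
$$
(\mu_{j_1}^0)^2+(\mu_{j_2}^0)^2-\nu^2+\beta\nu(\kappa-\nu)+O(\nu^{1/2}).
$$
So the frequencies of $f^\gamma$ lie in an interval of length $O(\nu^{-1/2})$.

Use the weight $\Upsilon^\gamma=\langle\kappa-\nu\rangle^2\prod_i\langle\mu^0_{j_i}-2\nu\rangle^2$. Since the $\mu_j$ are $1$-Lipschitz, $\Upsilon^\gamma\le C\Upsilon_\iota^2$ for each $\iota$ contributing to $f^\gamma$. Also $\sum_\gamma(\Upsilon^\gamma)^{-1}\le Cm$. As before, $\sum_\gamma\|f^\gamma\|\le Cm^{1/2}$, and by~\eqref{e:mass} some non-zero $f^\gamma$ satisfies $|\int_Hwf^\gamma\,d\sigma_H|\ge cm^{-1/2}\|f^\gamma\|$. Taking $\lambda'$ to be one of its frequencies proves the second assertion.\qed

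\section{One cat map: Proof of Theorem \ref{t:four}}\label{s:one}

Take $M=M_3$. By Lemma~\ref{l:chaotic}, $H$ has chaotic normals. We will use the identity
\begin{equation}\label{e:unit}
\alpha_a^{2j}-1=\alpha_a^j(\alpha_a-\alpha_a^{-1})\,u_j(a)\qquad\text{in }\Z[\alpha_a].
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:four}.A]
This argument applies to every $M_\ba$. We have $u_j(a)\le\alpha_a^j$. If $J=\lfloor c\log\lambda\rfloor$ with $0<c\le1$ small, then $u_j\le N^{1/2}$ for $j<J$ and $N\in\mathcal N(\lambda)$. So $\Er_a(N,J)\le J^{-1}+N^{-1/4}$, and Theorem~\ref{t:upper} gives~\eqref{e:log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:four}.B]
Let $j$ be a multiple of $3$. Then $u_j(3)$ is divisible by $u_3(3)=8$, so $N=u_j(3)/2$ is even. By~\eqref{e:unit}, $A_3^{2j}\equiv I\pmod{2N}$. Since $2j\le C\log N$, the claim follows from Theorem~\ref{t:lower} with $m=2j$.
\end{proof}

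\begin{proof}[Proof of Theorem \ref{t:four}.C]
Let $T$ be large, $y=\exp\sqrt{\log T}$, and $J=\lfloor y^{1/3}\rfloor$. Call $N\le T$ \emph{good} if it has a prime factor $p>y$ which divides none of $u_1,\dots,u_{J-1}$. For such $N$ we have $\gcd(u_j,N)\le N/p$ for $0<j<J$, and so $\Er_3(N,J)\le Cy^{-1/3}$.

An integer $N\le T$ which is not good is of one of two kinds. Either all of its prime factors are at most $y$, or it is divisible by a prime $p>y$ dividing $u_1\cdots u_{J-1}$. The number of the first kind is
$$O\big(Te^{-\log T/(2\log y)}\big)=O(Ty^{-1/2})$$
by~\cite[Theorem III.5.1]{Ten15}. The product $u_1\cdots u_{J-1}$ has $O(J^2)$ prime factors, so the number of the second kind is $O(TJ^2/y)$. Since $\Er_3\le2$ always,
$$
\sum_{N\le T}\Er_3(N,J)\le CTy^{-1/3}.
$$

Theorem~\ref{t:upper} now gives
$$
\sum_{T\le n<2T}\ \sup_{\lambda\in[n,n+1)}\Kz(\lambda,1/J)\le CTy^{-1/3}.
$$
The supremum is therefore at most $y^{-1/6}$ for all but $O(Ty^{-1/6})$ integers $n\in[T,2T)$. For the remaining $n$, every normalized eigenfunction with $\lfloor\lambda\rfloor=n$ has average at most $y^{-1/12}\le\exp(-\frac1{13}\sqrt{\log\lambda})$. Let $\mathcal B$ consist of the exceptional integers for $T=2^k$, $k$ large, together with finitely many small integers.
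\end{proof}

\section{Two cat maps: Proof of Theorem \ref{t:seven}}\label{s:two}

Take $M=M_{(3,4)}$ and $M'=M_{(3,3)}$. The geometric assertions were established in Section~\ref{s:geometry}. We need the following special case of a theorem of Corvaja and Zannier~\cite{CZ05}. It extends~\cite{BCZ03} and is proved with the subspace theorem.

\begin{proposition}[\cite{CZ05}]\label{p:CZ}
Let $\alpha,\tilde\alpha$ be multiplicatively independent units in a number field, and let $\theta>0$. There is $C_\theta$ so that if $j,k\ge1$ and a positive integer $q$ divides both $\alpha^j-1$ and $\tilde\alpha^k-1$ in the ring of integers, then
$$\log q\le\theta\max(j,k)+C_\theta .$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:seven}.A]
The units $\alpha_3\in\mathbb Q(\sqrt5)$ and $\alpha_4\in\mathbb Q(\sqrt3)$ are multiplicatively independent, because a common power would be a rational unit. Fix $\delta$, and let $J=\lfloor\delta^{-1}\log\lambda\rfloor$ and $N\in\mathcal N(\lambda)$.

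Suppose that there are $0<j,k<J$ with
$$\gcd(u_j(3),N)>N^{2/3}\qquad\text{and}\qquad\gcd(u_k(4),N)>N^{2/3}.$$
Both numbers divide $N$, so they have a common divisor $q>N^{1/3}$. By~\eqref{e:unit}, $q$ divides $\alpha_3^{2j}-1$ and $\alpha_4^{2k}-1$. Proposition~\ref{p:CZ} with $\theta=\delta/12$ gives
$$\tfrac13\log N\le\tfrac16\log\lambda+C_\theta,$$
which is false for large $\lambda$.

Hence $\min_i\Er_{a_i}(N,J)\le J^{-1}+N^{-1/6}$ for all $N\in\mathcal N(\lambda)$ once $\lambda$ is large in terms of $\delta$. By Theorem~\ref{t:upper},
$$
\Kz\Big(\lambda,\frac\delta{\log\lambda}\Big)\le C\big(J^{-1}+\lambda^{-1/6}\big),
$$
with $C$ independent of $\delta$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seven}.B]
By Theorem~\ref{t:lower}, it is enough to find even $N\to\infty$ such that $A_3$ and $A_4$ have a common period $m=N^{o(1)}$ modulo $2N$. We use the device behind small values of Carmichael's function~\cite{EPS91}.

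Let $N$ be the product of the primes $p\le y$, so that $\log N\sim y$. For $p>5$ and $a\in\{3,4\}$, the ring $\Z[\alpha_a]/p$ is $\mathbb F_{p^2}$ or $\mathbb F_p\times\mathbb F_p$, and so $A_a^{p^2-1}\equiv I\pmod p$. We may therefore take
$$m=m_0\lcm\{p^2-1:p\le y\},$$
where the absolute constant $m_0$ accounts for the modulus $60$.

Fix $L>1$. If a prime $q>y/L$ divides some $p^2-1$ with $p\le y$, then $p=rq\pm1$ with $r\le2L$. By the upper bound sieve for pairs of linear forms~\cite{HR74}, there are $O_L(y/\log^2y)$ such primes $q$. For $y$ large, there are at most $2y/(L\log y)$ primes $q\le y/L$. Each prime power dividing the least common multiple is at most $y^2$. Thus
$$\log m\le 4y/L+O_L(y/\log y).$$
Since $L$ is arbitrary, $\log m=o(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seven}.C]
The upper bound was obtained in the proof of Theorem~\ref{t:four}.A. For the lower bound, take $N=u_j(3)/2$ and $m=2j$ as in the proof of Theorem~\ref{t:four}.B, and apply the last assertion of Theorem~\ref{t:lower}.
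\end{proof}

\section{On the eigenvalues of $L_\kappa$}\label{s:radial}

\begin{proof}[Proof of Proposition \ref{p:radial}]
Let $V$ be the potential in~\eqref{e:radial}, and let $v$ be a real normalized eigenfunction with eigenvalue $\mu^2=\mu_j(\kappa)^2$. First order perturbation theory gives
\begin{equation}\label{e:FH}
\partial_\kappa(\mu^2)=2\kappa\,\mathfrak s,\qquad \mathfrak s:=\int v^2\sech^2r\,dr\in(0,1].
\end{equation}
Since $\mu^2\ge\kappa^2\mathfrak s\ge\kappa^2\mathfrak s^2$, we have $0\le\partial_\kappa\mu\le1$ for $\kappa\ge0$. From now on assume that $\frac\nu4\le\kappa\le\frac{3\nu}4$ and $\frac32\nu\le\mu\le3\nu$.

(1) We have $\int v^2\cosh^2r\,dr\le\mu^2/\nu^2\le9$. By the Cauchy--Schwarz inequality $\mathfrak s\ge\frac19$, and~\eqref{e:FH} gives the claim.

(2) For large $\nu$ we have $\kappa^2+\frac14\le0.6\,\nu^2$. Hence $V'(r)\ge0.8\,\nu^2\sinh r$ for $r\ge0$, and $\mu^2-V\ge\frac13\nu^2$ on $[0,\frac12]$. The function $e=(v')^2+(\mu^2-V)v^2$ satisfies $e'=-V'v^2$ and tends to $0$ at infinity. Therefore $v^2\le3\nu^{-2}e(0)$ on $[0,\frac12]$, and
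$$
\int_{1/2}^\infty v^2\,dr\le C\nu^{-2}\int_0^\infty V'v^2\,dr=C\nu^{-2}e(0).
$$
Since $v$ is even or odd, $\int_0^\infty v^2\,dr=\frac12$, and so $e(0)\ge c\nu^2$. Thus $|v(0)|\ge c$ if $v$ is even, and $|v'(0)|\ge c\nu$ if $v$ is odd.

Consecutive eigenfunctions have opposite parity. Let $v$ be the even one and $\tilde v$ the odd one, with eigenvalues $\mu^2$ and $\tilde\mu^2$. Integration by parts gives
$$
(\tilde\mu^2-\mu^2)\int_0^\infty v\tilde v\,dr=v(0)\,\tilde v'(0).
$$
It follows that $|\tilde\mu^2-\mu^2|\ge c\nu$, which proves (2).

(3) Let $h=\nu^{-1}$, $b=h^2(\kappa^2+\frac14)$ and $E=h^2\mu^2$. Then $q(r,hD_r)v=0$, where
$$
q(r,\varrho)=\varrho^2+\cosh^2r+b\sech^2r-E .
$$
The parameters $(b,E)$ range over the compact set $[\frac1{16},0.6]\times[\frac94,9]$. On this set, $\{q=0\}$ is a single regular closed orbit of the Hamiltonian flow of $q$, and it depends smoothly on $(b,E)$. Let $\beta(b,E)>0$ be the time average of $\sech^2r$ along it.

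Integrating along the orbit, we find $g_1,g_2\in C_c^\infty(\R^2)$, bounded uniformly in $(b,E)$, such that
$$\sech^2r-\beta(b,E)=\{q,g_1\}+g_2\,q$$
near $\{q=0\}$. By elliptic estimates, $v$ is $O(h^\infty)$ microlocally away from the orbit. Moreover,
$$\big\langle[q(r,hD_r),\operatorname{Op}_h(g_1)]v,v\big\rangle=0 .$$
The semiclassical calculus~\cite[Chapter 4]{Zwo12} then gives $\mathfrak s=\beta(b,E)+O(h)$. Since $\beta(b,E)$ is smooth, (3) follows from~\eqref{e:FH} with $\beta=\beta(\frac14,4)$.
\end{proof}

\end{document}
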